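\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pt}[1]{\stackrel{#1}{\frown}}
\newcommand{\teti}{\mathscr{T}}
\newcommand{\Fock}{\mathcal{F}}
\newcommand{\e}{\varepsilon}

\begin{document}

\begin{center}
{\large\textbf{A short proof of the sixth moment theorem for the tetilla law}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small\noindent\textbf{Abstract:}
The tetilla law is the distribution of the normalized anticommutator of two free standard semicircular variables. Deya and Nourdin proved that, for unit-variance elements of a fixed Wigner chaos, convergence to this law is decided by the fourth and sixth moments, and they characterized it by double contractions of the kernels. We give a short proof of their theorem for chaoses of every order. The sixth moment is written as a sum of squares by sorting diagrams on a hexagon into three classes. All other moments then follow from a rewriting rule on words in two letters. The argument also gives a rate of convergence for each moment.}

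\section{Introduction}

The Fourth Moment Theorem of Nualart and Peccati \cite{NP} says that, in a fixed Wiener chaos and at fixed variance, one moment is enough to detect a Gaussian limit. The phenomenon persists in free probability, where Wiener--It\^o integrals are replaced by the multiple Wigner integrals
\[
I_q(f)=\int_{\R_+^q}f(t_1,\ldots,t_q)\,dS_{t_1}\cdots dS_{t_q}
\]
of Biane and Speicher \cite{BS}, $S$ being a free Brownian motion. Kemp, Nourdin, Peccati and Speicher \cite{KNPS} showed that the fourth moment detects semicircular limits. Nourdin and Peccati \cite{NPpoisson} then showed that the third and fourth moments detect free Poisson limits.

Both results are proved by studying \emph{contractions}. Write $x^*$ for the tuple $x$ read backwards. For $a\in L^2(\R_+^p)$, $b\in L^2(\R_+^{p'})$ and $0\le r\le p\wedge p'$, one sets
\begin{equation}\label{contr}
(a\pt{r}b)(t,t')=\int_{\R_+^r}a(t,x)\,b(x^*,t')\,dx,
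\qquad t\in\R_+^{p-r},\ t'\in\R_+^{p'-r}.
\end{equation}
Kernels are real-valued throughout. We put $a^*(t)=a(t^*)$ and call $a$ \emph{mirror symmetric} if $a^*=a$.

This paper concerns a third target, the law of $\teti=\frac1{\sqrt2}(xy+yx)$, where $x$ and $y$ are free standard semicircular variables. It appears in the work of Nica and Speicher \cite{NSduke}. Deya and Nourdin named it the \emph{tetilla law} and obtained the following result \cite[Theorem 1.1]{DN}.

\begin{thm}\label{main}
Fix $q\ge2$. Let $F_n=I_q(f_n)$, where the kernels $f_n\in L^2(\R_+^q)$ are mirror symmetric and have norm one. As $n\to\infty$, the following are equivalent.
\begin{enumerate}
\item[(i)] $E[F_n^4]\to E[\teti^4]$ and $E[F_n^6]\to E[\teti^6]$.
\item[(ii)] One has $E[F_n^3]\to0$,
\[
\sum_{r=1}^{q-1}(f_n\pt{r}f_n)\pt{q-r}f_n-\frac12f_n\to0,
\]
and $(f_n\pt{r}f_n)\pt{s}f_n\to0$ whenever $1\le r,s\le q-1$, $2r+s\le2q$ and $r+s\ne q$.
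\item[(iii)] $F_n$ converges in distribution to $\teti$.
\end{enumerate}
\end{thm}

The requirement $E[F_n^3]\to0$ is missing from (ii) in the arXiv version of \cite{DN}, whose numbering we follow, although it is derived and used in the proof given there. It is automatic when $q$ is odd. In general it cannot be omitted, as Remark \ref{third} shows.

To our knowledge, the proof in \cite{DN} is the only one that covers every $q$. The later moment criteria of Nourdin and Poly \cite{NPoly} and of Azmoodeh and Gasbarra \cite{AG} diagonalize the kernel and are confined to $q=2$. In \cite{DN}, the implication (i)$\Rightarrow$(ii) rests on three families of identities between double contractions and on a reindexing of triple sums, with separate statements for even and odd $q$. The implication (ii)$\Rightarrow$(iii) encodes iterated contractions by lattice walks. These walks are split and regrouped so as to recover, in the limit, a system of four recursions satisfied by the tetilla law.

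Our proof dispenses with both computations. For the first implication, we observe that the short diagonals of a diagram on a hexagon come in opposite pairs, and that only one such pair of positions can be occupied. This gives the sum of squares found in \cite{DN} directly, for all $q$ at once. For the second, we check that multiplication by $F_n$ acts almost exactly on tensor words in two elements, by a rule that depends neither on $n$ nor on $q$. The only properties of Wigner integrals that we need are the isometry and the product formula. No moment, cumulant or density of $\teti$ has to be computed.

Several ingredients are borrowed. The expansion of moments over non-crossing pairings is that of \cite{KNPS}. The sum of squares itself, and the device of permuting six kernels cyclically under an integral, come from \cite{DN}. The idea of showing that the limiting moments are universal, and then evaluating them in the second chaos, is used in \cite{NPpoisson}. Everything that we need from these three papers is proved below.

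Since the proof consists of inequalities for a single kernel, it also yields the following bound. For the semicircular target, a Wasserstein bound with the same exponent is due to C\'ebron \cite{C}.

\begin{cor}\label{rate}
Let $q\ge2$ and $m\ge1$. There is a constant $C$, depending only on $m$ and $q$, such that for every mirror symmetric $f\in L^2(\R_+^q)$ of norm one, $F=I_q(f)$ satisfies
\[
\big|E[F^m]-E[\teti^m]\big|\le C\Big(E[F^6]-7E[F^4]+\frac{37}4\Big)^{1/4}.
\]
\end{cor}

Section 2 fixes the notation. Theorem \ref{main} and Corollary \ref{rate} are proved in Section 3, using one lemma on the sixth moment whose proof occupies Section 4.

\section{Preliminaries}

\subsection{The free probability setting}

We work in a tracial $W^*$-probability space $(\mathscr A,E)$ carrying a free Brownian motion $S$. The law of a self-adjoint element $F$ is the compactly supported probability measure with moments $E[F^m]$. Convergence in distribution means convergence of all moments \cite[Definition 8.1]{NSbook}.

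\subsection{Wigner chaoses}

Let $\Fock$ be the space of finite sums in the orthogonal sum $\bigoplus_{p\ge0}L^2(\R_+^p)$, where $L^2(\R_+^0)=\R$. Elements of $L^2(\R_+^p)$ are called homogeneous of degree $p$. We extend \eqref{contr} to $\Fock$ by bilinearity, with the convention that $a\pt{r}b=0$ if $r>p\wedge p'$. Note that $a\pt{0}b=a\otimes b$ and $(a\pt{r}b)^*=b^*\pt{r}a^*$. We have
\begin{equation}\label{CS}
\|a\pt{r}b\|\le\|a\|\,\|b\|\qquad\text{for $a\in\Fock$ and $b$ homogeneous.}
\end{equation}
Indeed, this is the Cauchy--Schwarz inequality when $a$ is homogeneous, and components of $a$ of distinct degrees have orthogonal images.

Let $I:\Fock\to\mathscr A$ be the linear map equal to $I_p$ in degree $p$, with $I(1)=1$. By \cite[Section 5.3]{BS}, one has $I(a)^*=I(a^*)$, together with the isometry and the product formula
\begin{equation}\label{BS}
E[I(a)^*I(b)]=\langle a,b\rangle,\qquad I(a)I(b)=\sum_{r\ge0}I(a\pt{r}b).
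\end{equation}

From now on, $q\ge2$, the kernel $f\in L^2(\R_+^q)$ is mirror symmetric with norm one, and $F=I(f)$. In particular $f\pt{q}f=1$. Right multiplication by $F$ corresponds to the operator
\[
Ra=\sum_{s=0}^q a\pt{s}f,\qquad a\in\Fock.
\]
By \eqref{CS} and \eqref{BS},
\begin{equation}\label{R}
\|Ra\|\le(q+1)\|a\|,\qquad F^m=I(R^m1),\qquad E[F^m]=\langle R^m1,1\rangle.
\end{equation}
Thus $|E[F^m]|\le(q+1)^m$, and the law of $F$ is carried by $[-q-1,q+1]$. Assertion (iii) may therefore equally be read as weak convergence of laws.

\subsection{Double contractions and the first moments}

Call a pair of integers $(r,s)$ \emph{admissible} if $0\le r,s\le q$ and $2r+s\le2q$. For such a pair, put
\[
h_{r,s}=(f\pt{r}f)\pt{s}f.
\]
This kernel has degree $3q-2(r+s)$ and norm at most one. Sums involving $h_{r,s}$ run over admissible pairs only. Set
\[
g=\sum_{r=1}^{q-1}f\pt{r}f,\qquad
v=\sum_{r=1}^{q-1}h_{r,q-r},\qquad
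u_k=\sum_{r+s=k}h_{r,s}.
\]
Since $h_{0,q}=h_{q,0}=f$, we have $u_q=2f+v$. The product formula gives $F^2=I(f\otimes f+g+1)$ and $F^3=\sum_kI(u_k)$. Hence
\begin{equation}\label{moments}
E[F^4]=2+\|g\|^2=\langle u_q,f\rangle,\qquad E[F^6]=\sum_k\|u_k\|^2.
\end{equation}
Moreover, $E[F^3]=u_{3q/2}=h_{q/2,q}$ if $q$ is even, and $E[F^3]=0$ if $q$ is odd.

Two numbers will measure the distance to the tetilla law. The first is
\[
\Delta(f)=E[F^6]-7E[F^4]+\frac{37}4.
\]
The second, $\e(f)$, is the largest of $|E[F^3]|$, $\|v-\frac12f\|$ and the norms $\|h_{r,s}\|$, where $(r,s)$ is admissible, $1\le r,s\le q-1$ and $r+s\ne q$. Assertion (ii) says exactly that $\e(f_n)\to0$.

\subsection{Tetilla law}

Let $e_1=\mathbf 1_{[0,1]}$ and $e_2=\mathbf 1_{[1,2]}$. The variables $I(e_1)$ and $I(e_2)$ are free and standard semicircular, so we may take
\[
\teti=I(\phi),\qquad \phi=\tfrac1{\sqrt2}(e_1\otimes e_2+e_2\otimes e_1).
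\]
Since $\phi\pt{1}\phi=\frac12(e_1\otimes e_1+e_2\otimes e_2)$, we have
\begin{equation}\label{phi}
(\phi\pt{1}\phi)\pt{1}\phi=\tfrac12\phi,\qquad(\phi\pt{1}\phi)\pt{2}\phi=0.
\end{equation}
In other words, $\e(\phi)=0$.

\begin{remark}\label{third}
Take $q=2$ and $f_n=\frac1{\sqrt2}(e_1\otimes e_1+e_2\otimes e_2)$ for all $n$. Then $(f_n\pt{1}f_n)\pt{1}f_n=\frac12f_n$, and the last condition in (ii) is empty. However $E[F_n^3]=1/\sqrt2$, whereas $E[\teti^3]=0$. Without the condition on the third moment, (ii) would therefore not imply (iii).
\end{remark}

\section{Proof of the main results}

\subsection{Sketch of the proof}

The implication (iii)$\Rightarrow$(i) holds by definition. The other two correspond to the following steps.

\smallskip
\noindent\emph{Step 1.} We write $\Delta(f)$ as a sum of squares and deduce that it controls $\e(f)$.

\smallskip
\noindent\emph{Step 2.} We show that, up to an error of order $\e(f)$, the kernel of $F^m$ is a universal linear combination of tensor words in $f$ and $g$. Its constant term is identified by taking $f=\phi$.

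\subsection{Proof of Theorem \ref{main}, $(i)\Longrightarrow(ii)$}

The following lemma is proved in Section 4.

\begin{lemma}\label{hexagon}
One has
\begin{equation}\label{six}
E[F^6]=3\sum_{k>q}\|u_k\|^2+\|u_q\|^2+\sum_{r+s<q}\|h_{r,s}\|^2.
\end{equation}
Furthermore, if $(r,s)$ is admissible and $r+s>q$, then
\begin{equation}\label{flip}
\|h_{r,s}\|^2\le\|h_{q-r,q-s}\|.
\end{equation}
\end{lemma}

\begin{prop}\label{step1}
One has $\Delta(f)\ge0$ and $\e(f)\le\max\{\Delta(f)^{1/2},\Delta(f)^{1/4}\}$. Moreover, $\Delta(\phi)=0$.
\end{prop}

\begin{proof}
We have $h_{r,0}=(f\pt{r}f)\otimes f$ and $h_{0,s}=f\otimes(f\pt{s}f)$. By \eqref{moments}, the terms with $rs=0$ in the last sum of \eqref{six} therefore add up to $1+2\|g\|^2=2E[F^4]-3$. Since $u_q-\frac52f=v-\frac12f$, \eqref{moments} also gives
\[
\|u_q\|^2=\|v-\tfrac12f\|^2+5E[F^4]-\tfrac{25}4.
\]
Substituting in \eqref{six}, we obtain
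\begin{equation}\label{sos}
\Delta(f)=3\sum_{k>q}\|u_k\|^2+\|v-\tfrac12f\|^2
+\sum_{\substack{r,s\ge1\\ r+s<q}}\|h_{r,s}\|^2.
\end{equation}
Hence $|E[F^3]|$, $\|v-\frac12f\|$ and the norms $\|h_{r,s}\|$ with $r,s\ge1$ and $r+s<q$ are all at most $\Delta(f)^{1/2}$. If $(r,s)$ is admissible with $r,s\le q-1$ and $r+s>q$, then $h_{q-r,q-s}$ occurs in the last sum of \eqref{sos}, so that $\|h_{r,s}\|\le\Delta(f)^{1/4}$ by \eqref{flip}.

Finally, for $q=2$ the right-hand side of \eqref{sos} is $3h_{1,2}^2+\|h_{1,1}-\frac12f\|^2$. By \eqref{phi}, it vanishes at $f=\phi$.
\end{proof}

Under (i), we have $\Delta(f_n)\to\Delta(\phi)=0$. Thus $\e(f_n)\to0$, which is (ii). \qed

\subsection{Proof of Theorem \ref{main}, $(ii)\Longrightarrow(iii)$}

We first describe the action of $R$ on a tensor that ends with $f$ or with $g$.

\begin{lemma}\label{rules}
For every $a\in\Fock$,
\begin{gather}
R(a\otimes f)=a\otimes f\otimes f+a\otimes g+a,\label{rulef}\\
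\big\|R(a\otimes g)-a\otimes g\otimes f-\tfrac12\,a\otimes f\big\|\le q^2\e(f)\|a\|.\label{ruleg}
\end{gather}
\end{lemma}

\begin{proof}
Let $b$ be homogeneous of degree $d$, and let $0\le s\le q$. Integrating the variables of $b$ first, we find
\begin{equation}\label{assoc}
(a\otimes b)\pt{s}f=
\begin{cases}
a\otimes(b\pt{s}f)&\text{if }s\le d,\\
a\pt{s-d}(b\pt{d}f)&\text{if }s>d
\end{cases}
\end{equation}
(compare \cite[Lemma 3.5]{DN}). Taking $b=f$ and summing over $s$ gives \eqref{rulef}.

Next we check that
\begin{equation}\label{small}
\|h_{r,s}\|\le\e(f)\quad\text{for all admissible $(r,s)$ with $r,s\ge1$ and $r+s\ne q$.}
\end{equation}
Such a pair has $r\le q-1$. Only the case $s=q$, where $2r\le q$, is not covered by the definition of $\e(f)$. If $2r=q$, then $h_{r,q}=E[F^3]$. If $2r<q$, then, with $x,y\in\R_+^r$ and $z\in\R_+^{q-r}$,
\[
h_{r,q}(t)=\int f(t,y,x)f(x^*,z)f(z^*,y^*)\,dx\,dy\,dz
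=\big(f\pt{2r}(f\pt{q-r}f)\big)(t).
\]
So $h_{r,q}=h_{q-r,2r}^*$, whose norm is at most $\e(f)$ by definition. This proves \eqref{small}.

Now write
\[
R(a\otimes g)=a\otimes g\otimes f
+\sum_{r=1}^{q-1}\sum_{s=1}^q\big(a\otimes(f\pt{r}f)\big)\pt{s}f,
\]
and apply \eqref{assoc} with $b=f\pt{r}f$ and $d=2q-2r$. The terms with $r+s=q$ add up to $a\otimes v$, which is within $\e(f)\|a\|$ of $\frac12a\otimes f$. Each of the other $(q-1)^2$ terms equals $a\otimes h_{r,s}$ with $r+s\ne q$, or $a\pt{s-d}h_{r,d}$ with $r+d=2q-r>q$. By \eqref{CS} and \eqref{small}, its norm is at most $\e(f)\|a\|$. This gives \eqref{ruleg}.
\end{proof}

\begin{prop}\label{step2}
For every $m\ge0$ there is a constant $C_{m,q}$, depending only on $m$ and $q$, such that $|E[F^m]-E[\teti^m]|\le C_{m,q}\,\e(f)$.
\end{prop}

\begin{proof}
Define a linear map $\rho$ on polynomials in two non-commuting letters $X,Y$ by setting, for every word $w$,
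\[
\rho(1)=X,\qquad \rho(wX)=wXX+wY+w,\qquad \rho(wY)=wYX+\tfrac12wX.
\]
Let $P_m=\rho^m(1)$, and let $\gamma_m$ be its constant term. Neither depends on $f$ or on $q$. Write $P(f,g)\in\Fock$ for the result of substituting $f$ for $X$ and $g$ for $Y$, products being tensor products. A word of length $k$ then has norm at most $q^k$.

By \eqref{R},
\begin{align*}
\|R^{m+1}1-P_{m+1}(f,g)\|&\le(q+1)\,\|R^m1-P_m(f,g)\|\\
&\quad+\|R(P_m(f,g))-(\rho P_m)(f,g)\|.
\end{align*}
Apply Lemma \ref{rules} to each nonempty word of $P_m$, and $R1=f$ to the empty one. This bounds the last term by $\e(f)$ times a constant depending only on $m$ and $q$. By induction on $m$,
\[
\|R^m1-P_m(f,g)\|\le C_{m,q}\,\e(f).
\]
Since $f$ and $g$ have no component of degree zero, $\langle P_m(f,g),1\rangle=\gamma_m$. Therefore
\[
|E[F^m]-\gamma_m|\le C_{m,q}\,\e(f).
\]
This holds for every $q$ and $f$. Choosing $q=2$ and $f=\phi$, for which $\e(\phi)=0$, shows that $\gamma_m=E[\teti^m]$.
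\end{proof}

Under (ii), Proposition \ref{step2} gives $E[F_n^m]\to E[\teti^m]$ for every $m$, which is (iii). \qed

\subsection{Proof of Corollary \ref{rate}}

By \eqref{R}, $\Delta(f)\le(q+1)^6+\frac{37}4$. Thus $\Delta(f)^{1/2}$ is at most $\Delta(f)^{1/4}$ times a constant depending only on $q$. It remains to combine Propositions \ref{step1} and \ref{step2}. \qed

\section{Appendix: Proof of Lemma \ref{hexagon}}

Place $6q$ points on a circle and divide them into six consecutive blocks $B_1,\ldots,B_6$ of $q$ points, regarded as the vertices of a hexagon. A \emph{diagram} is a pairing of the points by non-crossing chords, none of which has both ends in the same block. Let $N_{ij}$ be the number of chords between $B_i$ and $B_j$. A chord between $B_i$ and $B_{i+2}$ (indices modulo $6$) is called a \emph{short diagonal}.

Attach a variable in $\R_+$ to each chord. Attach to each block a copy of $f$, evaluated at the variables of its $q$ points, in order. The \emph{weight} of the diagram is the integral of the product of these six factors. Rotating a diagram by one block only permutes the factors, so it preserves the weight.

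\medskip
\noindent\emph{1. The sixth moment is the total weight of the diagrams.}
Give each diagram the \emph{label} $(r,s;r',s')$, where
\[
r=N_{12},\quad s=N_{13}+N_{23},\qquad r'=N_{65},\quad s'=N_{64}+N_{54}.
\]
The points on one side of a chord are paired among themselves. Consequently, if two adjacent intervals of points contain no chord of their own, the chords between them are nested and join the last points of the first interval to the first points of the second.

Apply this to $B_1$ and $B_2$. Erase the $r$ chords found, with their endpoints, and apply it to $B_3$ and what is left of $B_1\cup B_2$; then erase these $s$ chords too. Do the same in the other half $B_6,B_5,B_4$, read backwards. Finally, apply it to what is left of the two halves. This shows that the label determines the diagram, that $(r,s)$ and $(r',s')$ are admissible, and that $r+s=r'+s'$. Conversely, the same steps build a diagram from any such label.

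By \eqref{contr}, integrating over the chords inside the first half produces $h_{r,s}$. The second half produces $h_{r',s'}$, because reading backwards replaces $f$ by $f^*=f$. The remaining chords form the inner product, so that
\begin{equation}\label{weight}
\text{the diagram labelled $(r,s;r',s')$ has weight }\langle h_{r,s},h_{r',s'}\rangle.
\end{equation}
The same computation with $|f|$ justifies the use of Fubini's theorem. The diagrams with $r+s=k$ thus have total weight $\|u_k\|^2$. By \eqref{moments}, all the diagrams together have weight $E[F^6]$.

\medskip
\noindent\emph{2. Diagrams with a short diagonal.}
We have $r+s=N_{13}+(N_{12}+N_{23})$ and $N_{12}+N_{23}\le q$. The last inequality is an equality when $N_{13}>0$, since a chord from $B_1$ to $B_3$ encloses $B_2$. The same holds in the other half, and $r+s=r'+s'$. Hence
\begin{equation}\label{opposite}
N_{13}>0\iff r+s>q\iff N_{46}>0.
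\end{equation}
By rotation, $N_{24}>0\iff N_{51}>0$, and $N_{35}>0\iff N_{62}>0$. A diagram therefore has a short diagonal if and only if one of $N_{13},N_{24},N_{35}$ is positive. These three cases exclude one another, because the diagonal $13$ crosses $24$, $24$ crosses $35$, and $35$ crosses $46$. By rotation they have the same total weight, which is $\sum_{k>q}\|u_k\|^2$ by \eqref{opposite}. This gives the first term of \eqref{six}.

\medskip
\noindent\emph{3. Diagrams without a short diagonal.}
By \eqref{opposite}, they are to be found among the diagrams with $r+s\le q$, for which $N_{13}=N_{46}=0$. In such a diagram, number the nested chords between the two halves, starting from the side of $B_1$ and $B_6$, and put $\ell=q-r-s=q-r'-s'$. In the first half, the first $q-r$ of these chords end in $B_1$, the next $\ell$ in $B_2$, and the rest in $B_3$. In the second half, the first $q-r'$ end in $B_6$, the next $\ell$ in $B_5$, and the rest in $B_4$.

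There is no short diagonal precisely when the $\ell$ chords ending in $B_2$ are the $\ell$ chords ending in $B_5$. This happens if and only if $\ell=0$ or $r=r'$. The diagrams with $\ell=0$ have total weight $\|u_q\|^2$. By \eqref{weight}, those with $\ell>0$ and $r=r'$ have total weight $\sum_{r+s<q}\|h_{r,s}\|^2$. This completes the proof of \eqref{six}.

\medskip
\noindent\emph{4. Proof of \eqref{flip}.}
Let $r+s>q$, and consider the diagram labelled $(r,s;r,s)$, whose weight is $\|h_{r,s}\|^2$. Since $N_{13}>0$, we have $N_{23}=q-r$ and $N_{24}=0$. Each of $B_3$ and $B_4$ sends $q-s$ chords to the other half. These chords are nested, so $N_{34}=q-s$. After the rotation that makes $B_2$ the first block, the label therefore begins with $(q-r,q-s)$. By \eqref{weight}, $\|h_{r,s}\|^2$ is the inner product of $h_{q-r,q-s}$ with a double contraction, which has norm at most one. The Cauchy--Schwarz inequality gives \eqref{flip}. \qed

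\end{document}
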